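\documentclass[12pt, a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LY}{\mathcal{LY}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\wnorm}[1]{\lvert #1\rvert_{w}}
\newcommand{\tnorm}[1]{\lvert\kern-0.25ex\lvert\kern-0.25ex\lvert #1\rvert\kern-0.25ex\rvert\kern-0.25ex\rvert}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the stability of hyperbolic Oseledets splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

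\begin{document}

\maketitle

\begin{abstract}
  Crimmins proved that a hyperbolic Oseledets splitting of an operator cocycle, together with its Lyapunov exponents, is stable under perturbations that obey a common Lasota--Yorke inequality and are small from a strong norm to a weak one.
  We give a short proof of this theorem.
  The cocycle is treated as one operator on bounded sections, whose resolvent is controlled by two algebraic identities.
  Riesz projections then supply the perturbed splitting and reduce the question about exponents to a uniformly small perturbation of a matrix cocycle.
  The argument also gives H\"older error bounds, and uses continuity of the cocycle in the weak norm only for the convergence of the projections.
\end{abstract}

\section{Introduction}

Many statistical properties of an expanding or hyperbolic map can be read from the isolated eigenvalues of its Perron--Frobenius operator on a suitable Banach space $(X,\norm{\cdot})$.
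Changing the map, or discretising the operator, is seldom a small perturbation in the operator norm.
It is often small in the triple norm
\begin{equation*}
  \tnorm{T} = \sup_{\norm{f} \le 1} \wnorm{Tf},
\end{equation*}
where $\wnorm{\cdot}$ is a weaker norm on $X$.
Keller and Liverani \cite{KL} showed that, in the presence of a uniform Lasota--Yorke inequality, this is enough for the stability of the isolated spectrum; see also \cite{GL,Gouezel}.

For a random map the operator becomes a cocycle, and eigenvalues and eigenspaces give way to Lyapunov exponents and Oseledets spaces \cite{GTQ}.
Bogensch\"utz \cite{Bog} proved their stability under asymptotically small perturbations, assuming uniform convergence in the multiplicative ergodic theorem, and Froyland, Gonz\'alez-Tokman and Quas \cite{FGTQ} treated triple norm perturbations of the top Oseledets space.
The random counterpart of the Keller--Liverani theorem is the following result of Crimmins \cite{Cr}.
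Its precise form consists of two theorems, which appear below, slightly strengthened, as Theorems \ref{thm:splitting} and \ref{thm:oseledets}.

\begin{thmA}
  Let $Q_\epsilon$, $\epsilon \ge 0$, be strongly measurable cocycles on a separable Banach space with a weak norm, over one invertible ergodic base. Assume that
  \begin{enumerate}
    \item the cocycles obey a common Lasota--Yorke inequality with rate $r$ (Definition \ref{def:ly});
    \item $Q_0$ is weakly bounded, or merely Saks equicontinuous, and has an Oseledets splitting that is hyperbolic above $r$ (Definition \ref{def:oseledets}); and
    \item $\esssup_\omega \tnorm{Q_\epsilon(\omega) - Q_0(\omega)} \to 0$ as $\epsilon \to 0$.
  \end{enumerate}
  Then for small $\epsilon$ the cocycle $Q_\epsilon$ has an Oseledets splitting of the same dimension.
  As $\epsilon \to 0$ its exponents tend to those of $Q_0$, and its Oseledets projections, grouped according to the limiting exponent, tend to those of $Q_0$ in the triple norm, essentially uniformly in $\omega$.
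\end{thmA}

The only earlier proof that we know is the original one.
It builds the fast and the slow spaces by two separate graph transforms for a high iterate of the cocycle, and then recovers one-step equivariance.
The exponents are handled with determinants on Banach spaces, and each of these constructions has to be shown measurable.

Our proof needs none of these tools. It rests on one observation.
If $L$ and $S$ obey the same Lasota--Yorke inequality and $D = S - L$ is small in the triple norm, then
\begin{equation*}
  \norm{L^n D} + \norm{S^n D} \le \mathrm{const} \cdot r^n
\end{equation*}
for a long stretch of times $n$, \emph{in the strong operator norm}.
We apply this to the operators that the cocycles induce on bounded sections.
It shows in a few lines that a spectral gap of $L$ persists, so that the perturbed splitting is given by a Riesz projection.
It also shows that the old projection maps the new fast spaces isomorphically onto the old ones, and almost intertwines $S$ with $L$.
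The convergence of the exponents then follows from semicontinuity for matrix cocycles.
We quote only textbook results: the Riesz calculus, Auerbach's lemma, Kingman's theorem, and Oseledets' theorem for matrices.

Several of the ingredients have a history.
The description of hyperbolicity as a spectral gap on sections is due to Mather \cite{Mather}.
For Banach space cocycles, including the fact that the Riesz projection acts fibrewise and the application to operator norm perturbations, see \cite{Rau,LS,CL}.
The space of bounded sections is mentioned in a remark in \cite[Section 3]{Cr}, but plays no part in the proof there.
Closest to our approach is the paper of Crimmins and Nakano \cite{CN}, building on \cite{Nakano}, which applies the Gou\"ezel--Keller--Liverani theorem to the lift of a mixing Markov cocycle in order to study its one-dimensional top space.
That theorem cannot simply be quoted here, since it requires weak norm bounds on the perturbed operators, and Theorem A provides none.
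We replace it by Propositions \ref{prop:resolvent} and \ref{prop:projections}.
Their proofs borrow from \cite{KL,GL} the idea of truncating a Neumann series at a time of order $\log(1/\epsilon)$, and lead to the same H\"older exponent.
What we add is a way of doing so without weak norm bounds, and the reduction to matrices that it makes possible.

Section \ref{sec:prelims} fixes notation and states the classical results.
Section \ref{sec:splitting} proves the stability of a hyperbolic splitting over an arbitrary base, and Section \ref{sec:oseledets} deduces the stability of Oseledets splittings and Lyapunov exponents.
Two routine measurability lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:prelims}

All Banach spaces are complex.
A \emph{two-norm space} is a Banach space $(X,\norm{\cdot})$ with a second norm $\wnorm{\cdot} \le \norm{\cdot}$.
Up to rescaling the weak norm, this includes the Saks spaces in the theorems of \cite{Cr}.
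Note that $\tnorm{T} \le \norm{T}$ and $\tnorm{TT'} \le \tnorm{T}\,\norm{T'}$.
For closed subspaces $F,F'$ we write $d_H(F,F')$ for the Hausdorff distance, in $\norm{\cdot}$, between their unit spheres.

\subsection{Riesz projections}

We recall some facts from \cite[Section VII.3]{DS}.
Let $T$ be a bounded operator on a Banach space $Y$, and put $G_T(z) = (z-T)^{-1}$.
Suppose that $0<a<b$ and that the oriented boundary $\Gamma$ of the annulus $\{a<|z|<b\}$ misses $\spec(T)$.
The \emph{Riesz projection} of $T$ for this annulus is
\begin{equation*}
  \Pi_T = \frac{1}{2\pi i}\int_\Gamma G_T(z)\,dz .
\end{equation*}
It is the unique bounded projection commuting with $T$ such that the spectrum of $T$ on its range lies inside the annulus, and the spectrum on its kernel lies outside.
The projections for two disjoint annuli have product zero.
The restriction of $T$ to $\Pi_T Y$ is invertible, and we abbreviate $(T|_{\Pi_T Y})^{-n}\Pi_T$ to $T^{-n}\Pi_T$. For $n \ge 0$,
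\begin{align}
  T^{-n}\Pi_T &= \frac{1}{2\pi i}\int_\Gamma z^{-n} G_T(z)\,dz, \label{eq:riesz_fast}\\
  T^n(\Id - \Pi_T) &= \frac{1}{2\pi i}\int_{|z|=a} z^{n} G_T(z)\,dz \qquad \text{if } b > \norm{T}. \label{eq:riesz_slow}
\end{align}

\subsection{Matrix cocycles}

We use the two-sided multiplicative ergodic theorem together with the Furstenberg--Kesten formulae.\footnote{The theorem is usually stated over $\mathbb{R}$. The Oseledets spaces of a complex cocycle are characterised by forward and backward growth rates, so they are complex subspaces.}

\begin{theorem}[{\cite{Os}, \cite[Chapter 3]{Arnold}}]\label{thm:met}
  Let $\sigma$ be an ergodic automorphism of a probability space $(\Omega,\mathcal{F},\mathbb{P})$, and let $A : \Omega \to \GL_m(\C)$ be measurable, with $A$ and $A^{-1}$ bounded.
  Write $A^n_\omega = A_{\sigma^{n-1}\omega}\cdots A_\omega$.
  There are numbers $\xi_1 > \dots > \xi_l$ and, almost everywhere, an equivariant splitting $\C^m = \bigoplus_j W_j(\omega)$, with constant dimensions and measurable projections, such that $\frac1n \log\norm{A^n_\omega v} \to \xi_j$ for all non-zero $v \in W_j(\omega)$.
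  Moreover $\xi_1 = \Lambda^+(A)$ and $\xi_l = -\Lambda^-(A)$, where
  \begin{equation*}
    \Lambda^\pm(A) = \lim_{n \to \infty} \frac1n \int \log\norm{(A^n_\omega)^{\pm1}}\,d\mathbb{P} = \inf_{n \ge 1} \frac1n \int \log\norm{(A^n_\omega)^{\pm1}}\,d\mathbb{P},
  \end{equation*}
  and $\sum_j \xi_j \dim W_j = \int \log|\det A_\omega|\,d\mathbb{P}$.
\end{theorem}

\section{Stability of hyperbolic splittings under weak perturbations}\label{sec:splitting}

Let $\sigma$ be a bijection of a non-empty set $\Omega$, and let $X_\omega$, $\omega \in \Omega$, be two-norm spaces.
A \emph{cocycle} $L$ is a family of bounded operators $L_\omega : X_\omega \to X_{\sigma\omega}$, with iterates $L^n_\omega = L_{\sigma^{n-1}\omega}\cdots L_\omega$.
A single operator counts as a cocycle over a point.

\begin{definition}\label{def:ly}
  Fix $C \ge 1$ and $0<r<R$. The \emph{Lasota--Yorke class} $\LY$ consists of the cocycles $L$ with
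  \begin{equation}\label{eq:ly}
    \norm{L^n_\omega f} \le C r^n \norm{f} + C R^n \wnorm{f} \qquad (\omega \in \Omega,\ f \in X_\omega,\ n \ge 0).
  \end{equation}
  We call $L \in \LY$ \emph{Saks equicontinuous} if for every $\eta>0$ there is $C_\eta$ such that
  \begin{equation}\label{eq:saks}
    \wnorm{L_\omega f} \le \eta\norm{f} + C_\eta \wnorm{f} \qquad (\omega \in \Omega,\ f \in X_\omega),
  \end{equation}
  and \emph{weakly bounded} if this also holds for $\eta = 0$.
\end{definition}

Increasing the constants enlarges the class, so nothing is lost by using a single constant $C$ and assuming $0<r<R$.
For the same reason, when the unperturbed cocycle $L$ is weakly bounded we take $R$ so large that $\wnorm{L_\omega f} \le R\wnorm{f}$.

\begin{definition}
  Let $0 \le \mu<\lambda$ and $d \ge 1$. A \emph{$(\mu,\lambda,d)$-hyperbolic splitting} for $L$ is a family of decompositions $X_\omega = E_\omega \oplus F_\omega$ with $\dim E_\omega = d$ such that, for some $K$ and all $\omega$ and $n \ge 1$,
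  \begin{enumerate}[label=(H\arabic*)]
    \item the projection $\Pi_\omega$ onto $E_\omega$ along $F_\omega$ has norm at most $K$;
    \item $L_\omega E_\omega = E_{\sigma\omega}$, and $\norm{L^n_\omega v} \ge K^{-1}\lambda^n\norm{v}$ for $v \in E_\omega$;
    \item $L_\omega F_\omega \subseteq F_{\sigma\omega}$, and $\norm{L^n_\omega v} \le K\mu^n\norm{v}$ for $v \in F_\omega$.
  \end{enumerate}
\end{definition}

Throughout the paper the unperturbed cocycle is fixed, the perturbed one ranges over $\LY$, and $\epsilon$ is their distance in the triple norm.
\emph{All statements are uniform in the perturbation.}
Thus `for small $\epsilon$' refers to a threshold that does not depend on the perturbation, and limits as $\epsilon \to 0$ are uniform over $\LY$.
We write $x \lesssim y$ if $x \le Ky$ for a constant $K$ that is independent of the perturbation and of the fibre, time, vector and spectral parameter involved.
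The case $\epsilon = 0$ is trivial, so we assume $0<\epsilon \le 1$.

The following theorem contains the main result of \cite[Section 3]{Cr}.

\begin{theorem}\label{thm:splitting}
  Let $L \in \LY$ have a $(\mu,\lambda,d)$-hyperbolic splitting with $\mu>r$, and for $S \in \LY$ put $\epsilon = \sup_\omega\tnorm{S_\omega - L_\omega}$.
  There is $\theta>0$ such that, for small $\epsilon$, there are decompositions $X_\omega = E^S_\omega \oplus F^S_\omega$, with projections $\Pi^S_\omega$ onto $E^S_\omega$, that have the following properties.
  \begin{enumerate}
    \item For each $\beta \in (0,(\lambda-\mu)/2)$ they form a $(\mu+\beta,\lambda-\beta,d)$-hyperbolic splitting for $S$ once $\epsilon$ is small, depending on $\beta$. The constant in \textnormal{(H1)--(H3)} may depend on $\beta$, but not on $S$.
    \item $\norm{\Pi^S_\omega} \lesssim 1$ and $d_H(F^S_\omega,F_\omega) \lesssim \epsilon^\theta$.
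    \item If $L$ is Saks equicontinuous then $\sup_\omega\tnorm{\Pi^S_\omega - \Pi_\omega} \to 0$ as $\epsilon \to 0$. If $L$ is weakly bounded then this supremum is $\lesssim \epsilon^\theta$.
  \end{enumerate}
\end{theorem}

Sections \ref{sec:resolvent} and \ref{sec:projections} concern single operators. In Section \ref{sec:lift} we apply them on the space of bounded sections.

\subsection{Stability of the resolvent}\label{sec:resolvent}

Let $L,S \in \LY$ be operators on a two-norm space $Y$, and put $D = S-L$ and $\epsilon = \tnorm{D}$.
Let $N$ be the largest integer with $\epsilon \le (r/R)^N$. Then $N \to \infty$ as $\epsilon \to 0$, and for each fixed $a>r$
\begin{equation}\label{eq:theta}
  (r/a)^N \lesssim \epsilon^{\theta(a)}, \qquad \text{where } \theta(a) = \frac{\log(a/r)}{\log(R/r)}.
\end{equation}
By \eqref{eq:ly}, both $\norm{L^nD}$ and $\norm{S^nD}$ are at most $Cr^n\norm{D} + CR^n\epsilon$, and $\norm{D} \le 2C(r+R)$. Hence
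\begin{equation}\label{eq:key}
  \norm{L^nD} + \norm{S^nD} \lesssim r^n \qquad (0 \le n \le N).
\end{equation}

\begin{proposition}\label{prop:resolvent}
  Let $Z$ be a compact subset of $\{|z|>r\}$ that misses $\spec(L)$.
  For small $\epsilon$ it also misses $\spec(S)$, and $\norm{G_S(z)} \lesssim 1$ on $Z$.
\end{proposition}

\begin{proof}
  Let $a = \min_Z|z| > r$ and $z \in Z$. By compactness $\norm{G_L(z)} \lesssim 1$.

  \emph{Injectivity.}
  Suppose that $Sf = zf$. Then $f = G_L(z)Df$, so \eqref{eq:key} gives
  \begin{equation*}
    \norm{L^nf} = \norm{G_L(z)L^nDf} \lesssim r^n\norm{f} \qquad (0 \le n \le N).
  \end{equation*}
  Insert this and \eqref{eq:key} into the telescoping identity
  \begin{equation*}
    z^Nf = S^Nf = L^Nf + \sum_{n=0}^{N-1}(S^{N-1-n}D)\,L^nf .
  \end{equation*}
  We get $\norm{f} \lesssim (N+1)(r/a)^N\norm{f}$, which forces $f=0$ for small $\epsilon$.

  \emph{Surjectivity.}
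  Put $H(z) = \Id + \sum_{n=0}^{N-1}z^{-n-1}S^nD$. Then $\norm{H(z)} \lesssim 1$ by \eqref{eq:key}, and
  \begin{equation*}
    (z-S)H(z) = (z-S) + (\Id - z^{-N}S^N)D = (z-L) - z^{-N}S^ND .
  \end{equation*}
  The last term has norm $\lesssim (r/a)^N$. For small $\epsilon$ we therefore have $\norm{z^{-N}S^NDG_L(z)} \le 1/2$, and $z-S$ has a right inverse. By injectivity this is its inverse:
  \begin{equation}\label{eq:inverse}
    G_S(z) = H(z)G_L(z)\sum_{j \ge 0}\bigl(z^{-N}S^NDG_L(z)\bigr)^j .
  \end{equation}
  The right-hand side has norm $\lesssim 1$.
\end{proof}

\subsection{Stability of the Riesz projections}\label{sec:projections}

\begin{proposition}\label{prop:projections}
  Suppose that $r<a<\min\{b,R\}$ and that the circles $|z|=a$ and $|z|=b$ miss $\spec(L)$. Put $\theta = \theta(a)$.
  For small $\epsilon$ the Riesz projections $\Pi_L$ and $\Pi_S$ for the annulus $\{a<|z|<b\}$ satisfy the following.
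  \begin{enumerate}
    \item $\norm{\Pi_S} \lesssim 1$ and $\norm{\Pi_L(\Id-\Pi_S)} + \norm{\Pi_S(\Id-\Pi_L)} \lesssim \epsilon^\theta$.
    \item $\Pi_L$ restricts to an isomorphism $J : \Pi_SY \to \Pi_LY$, with $\norm{J^{\pm1}} \lesssim 1$ and
    \begin{equation*}
      \norm{JSJ^{-1} - L|_{\Pi_LY}} \lesssim \epsilon^\theta .
    \end{equation*}
    \item If $L$ is Saks equicontinuous then $\tnorm{\Pi_S-\Pi_L} \to 0$ as $\epsilon \to 0$. If $L$ is weakly bounded then $\tnorm{\Pi_S-\Pi_L} \lesssim \epsilon^\theta$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (1) By Proposition \ref{prop:resolvent} both resolvents have norm $\lesssim 1$ on the boundary $\Gamma$ of the annulus. So $\norm{\Pi_S} \lesssim 1$, and for $T \in \{L,S\}$ the relations \eqref{eq:riesz_fast}, \eqref{eq:key} and \eqref{eq:theta} give
  \begin{equation}\label{eq:PiD}
    \norm{\Pi_TD} = \norm{(T^{-N}\Pi_T)(T^ND)} \lesssim a^{-N}r^N \lesssim \epsilon^\theta .
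  \end{equation}
  By the resolvent identity,
  \begin{equation}\label{eq:difference}
    \Pi_S-\Pi_L = \frac{1}{2\pi i}\int_\Gamma G_L(z)DG_S(z)\,dz = \frac{1}{2\pi i}\int_\Gamma G_S(z)DG_L(z)\,dz .
  \end{equation}
  Multiply the first integral on the left by $\Pi_L$, and the second by $\Pi_S$. The results are $-\Pi_L(\Id-\Pi_S)$ and $\Pi_S(\Id-\Pi_L)$. Since $\Pi_T$ commutes with $G_T(z)$, both have norm $\lesssim \epsilon^\theta$ by \eqref{eq:PiD}.

  (2) By (1), for small $\epsilon$ the operators $\Pi_L\Pi_S$ on $\Pi_LY$ and $\Pi_S\Pi_L$ on $\Pi_SY$ are within $1/2$ of the identity, hence invertible. Thus $J$ is surjective and injective, and
  \begin{equation}\label{eq:Jinv}
    J^{-1} = \Pi_S\sum_{j \ge 0}\bigl(\Pi_L(\Id-\Pi_S)\bigr)^j \qquad \text{on } \Pi_LY .
  \end{equation}
  In particular $\norm{J^{-1}} \le 2\norm{\Pi_S}$. From $\Pi_LS = L\Pi_L + \Pi_LD$ we obtain $JSJ^{-1} = L + \Pi_LDJ^{-1}$ on $\Pi_LY$, and \eqref{eq:PiD} bounds the last term.

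  (3) For $m \le N$, substitute $G_L(z) = \sum_{n=0}^{m-1}z^{-n-1}L^n + z^{-m}G_L(z)L^m$ into the first integral in \eqref{eq:difference}. With \eqref{eq:key} this gives
  \begin{equation}\label{eq:triple}
    \tnorm{\Pi_S-\Pi_L} \lesssim \sum_{n=0}^{m-1}a^{-n}\tnorm{L^nD} + (r/a)^m .
  \end{equation}
  If \eqref{eq:saks} holds then $\tnorm{L^{n+1}D} \le \eta\norm{L^nD} + C_\eta\tnorm{L^nD}$ for every $\eta>0$. By induction, $\tnorm{L^nD} \to 0$ as $\epsilon \to 0$ for each fixed $n$. Now let $\epsilon \to 0$ and then $m \to \infty$ in \eqref{eq:triple}.
  If $L$ is weakly bounded then $\tnorm{L^nD} \le R^n\epsilon$. For $m=N$ the right-hand side of \eqref{eq:triple} is then $\lesssim (R/a)^N\epsilon + (r/a)^N \le 2(r/a)^N \lesssim \epsilon^\theta$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:splitting}}\label{sec:lift}

Let $Y$ be the space of sections $f \in \prod_\omega X_\omega$ with $\norm{f} = \sup_\omega\norm{f(\omega)} < \infty$. It is a two-norm space with $\wnorm{f} = \sup_\omega\wnorm{f(\omega)}$.
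A cocycle $S \in \LY$ lifts to an operator on $Y$, denoted by the same letter:
\begin{equation*}
  (Sf)(\sigma\omega) = S_\omega f(\omega).
\end{equation*}
The inequalities \eqref{eq:ly} and \eqref{eq:saks} pass to the lift by taking suprema.
We identify $X_\omega$ with the sections that vanish off $\omega$, and let $\chi_\omega$ denote multiplication by the indicator of $\{\omega\}$.
An operator $T$ on $Y$ is \emph{fibrewise} if it commutes with every $\chi_\omega$, that is, if it has the form $(Tf)(\omega) = T_\omega f(\omega)$.
The norm and the triple norm of a lift, or of a fibrewise operator, are the suprema of those on the fibres. In particular $\tnorm{S-L} = \epsilon$.

\begin{proof}[The proof of Theorem \ref{thm:splitting}]
  Put $\rho = (\mu+\lambda)/2$, $b = 2C(r+R)$ and $\theta = \theta(\rho)$. Every lift from $\LY$ has norm less than $b$, and $\lambda \le R$ by (H2) and \eqref{eq:ly}.

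  \paragraph{The spectral gap.}
  By (H1)--(H3) the $\Pi_\omega$ define a bounded fibrewise projection $\Pi_L$ that commutes with $L$.
  On its kernel $L$ has spectral radius at most $\mu$. On its range $L$ has an inverse, of spectral radius at most $1/\lambda$.
  Therefore $\spec(L)$ misses $\{\mu<|z|<\lambda\}$, where
  \begin{equation}\label{eq:green}
    G_L(z) = \sum_{n \ge 0}z^{-n-1}L^n(\Id-\Pi_L) - \sum_{n \ge 1}z^{n-1}L^{-n}\Pi_L ,
  \end{equation}
  and $\Pi_L$ is the Riesz projection of $L$ for $\{\rho<|z|<b\}$.
  Let $\Pi_S$ be the Riesz projection of $S$ for the same annulus.
  Given $\beta$, apply Proposition \ref{prop:resolvent} to $Z = \{\mu+\beta \le |z| \le \lambda-\beta\} \cup \{|z|=b\}$.
  For small $\epsilon$ we may then move the inner circle to $|z| = \lambda-\beta$ in \eqref{eq:riesz_fast}, and to $|z| = \mu+\beta$ in \eqref{eq:riesz_slow}. This yields
  \begin{equation}\label{eq:rates}
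    \norm{S^{-n}\Pi_S} \lesssim (\lambda-\beta)^{-n}, \qquad \norm{S^n(\Id-\Pi_S)} \lesssim (\mu+\beta)^n .
  \end{equation}

  \paragraph{The projection $\Pi_S$ is fibrewise.}
  Since $S^n\chi_\omega = \chi_{\sigma^n\omega}S^n$, for every $n$ we have
  \begin{align*}
    \Pi_S\chi_\omega(\Id-\Pi_S) &= (S^{-n}\Pi_S)\,\chi_{\sigma^n\omega}\,S^n(\Id-\Pi_S),\\
    (\Id-\Pi_S)\chi_\omega\Pi_S &= S^n(\Id-\Pi_S)\,\chi_{\sigma^{-n}\omega}\,(S^{-n}\Pi_S).
  \end{align*}
  By \eqref{eq:rates}, for any one value of $\beta$, the right-hand sides tend to $0$ as $n \to \infty$. So the left-hand sides vanish, and $\Pi_S$ commutes with $\chi_\omega$.
  Let $\Pi^S_\omega$ be its restriction to $X_\omega$, with range $E^S_\omega$ and kernel $F^S_\omega$.

  \paragraph{The properties of the splitting.}
  The lift $S$ preserves $\ker\Pi_S$ and maps $\Pi_SY$ onto itself. Hence $S_\omega F^S_\omega \subseteq F^S_{\sigma\omega}$ and $S_\omega E^S_\omega = E^S_{\sigma\omega}$, and the estimates in (H1)--(H3) follow from \eqref{eq:rates}.
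  The isomorphism $J$ of Proposition \ref{prop:projections} and its inverse \eqref{eq:Jinv} act fibrewise, so $\dim E^S_\omega = d$. This proves (1).

  If $v \in F^S_\omega$ is a unit vector then $v' = v - \Pi_\omega v$ lies in $F_\omega$, and
  \begin{equation*}
    \norm{v-v'} = \norm{\Pi_L(\Id-\Pi_S)v} \lesssim \epsilon^\theta
  \end{equation*}
  by Proposition \ref{prop:projections}(1). Normalising $v'$ at most doubles this distance. The same argument applies with $L$ and $S$ exchanged. Together with $\norm{\Pi_S} \lesssim 1$ this proves (2). Finally, (3) is Proposition \ref{prop:projections}(3).
\end{proof}

\section{Application to Oseledets splittings}\label{sec:oseledets}

Now let $\sigma$ be an ergodic automorphism of a Lebesgue probability space $(\Omega,\mathcal{F},\mathbb{P})$, and let every fibre be the same separable two-norm space $X$.
A family of bounded operators $T_\omega$ is \emph{strongly measurable} if $\omega \mapsto T_\omega x$ is measurable for each $x$.
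In that case $\omega \mapsto T_\omega f(\omega)$ is measurable whenever $f$ is, because $f$ is a pointwise limit of simple functions. In particular, products of strongly measurable families are strongly measurable.

\begin{definition}\label{def:oseledets}
  An \emph{Oseledets splitting of dimension $d$} for a strongly measurable cocycle $Q$ is an almost everywhere defined decomposition
  \begin{equation*}
    X = E_1(\omega) \oplus \dots \oplus E_k(\omega) \oplus F_Q(\omega),
  \end{equation*}
  with strongly measurable projections and constant dimensions $d_i = \dim E_i \ge 1$ summing to $d$, together with real numbers $\lambda_1 > \dots > \lambda_k > \lambda_{k+1} = \mu_Q$, such that almost everywhere
  \begin{enumerate}
    \item $Q_\omega E_i(\omega) = E_i(\sigma\omega)$, and $\frac1n\log\norm{Q^n_\omega v} \to \lambda_i$ for all non-zero $v \in E_i(\omega)$;
    \item $Q_\omega F_Q(\omega) \subseteq F_Q(\sigma\omega)$, and $\lim_n\frac1n\log\norm{Q^n_\omega|_{F_Q(\omega)}} \le \mu_Q$.
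  \end{enumerate}
  We write $p_i(\omega)$ for the projection onto $E_i(\omega)$, and $\gamma_{1,Q} \ge \dots \ge \gamma_{d,Q}$ for the exponents $\lambda_1,\dots,\lambda_k$ repeated with multiplicities $d_1,\dots,d_k$.
  The splitting is \emph{hyperbolic above $r$} if for each $i \le k$ there are $r<s_i<t_i$ such that, over an invariant set of full measure,
  \begin{equation*}
    U_i = E_1 \oplus \dots \oplus E_i \quad\text{and}\quad V_i = E_{i+1} \oplus \dots \oplus E_k \oplus F_Q
  \end{equation*}
  form an $(s_i,t_i,d_1+\dots+d_i)$-hyperbolic splitting for $Q$.
\end{definition}

\begin{theorem}\label{thm:oseledets}
  Let $Q \in \LY$ be strongly measurable, with an Oseledets splitting of dimension $d$ that is hyperbolic above $r$.
  For strongly measurable $P \in \LY$ put $\epsilon = \esssup_\omega\tnorm{P_\omega-Q_\omega}$.
  There are $\theta>0$ and $0<c_0<\frac12\min_{i \le k}(\lambda_i-\lambda_{i+1})$ such that the following hold for small $\epsilon$.
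  \begin{enumerate}
    \item $P$ has an Oseledets splitting of dimension $d$ with $\mu_P<\lambda_k-c_0$. Counted with multiplicity, exactly $d_i$ of its exponents lie in $I_i = (\lambda_i-c_0,\lambda_i+c_0)$.
    \item $\max_{\ell \le d}|\gamma_{\ell,P}-\gamma_{\ell,Q}| \to 0$ as $\epsilon \to 0$.
    \item Let $\Pi_{I_i,P}(\omega)$ be the sum of the Oseledets projections of $P$ with exponent in $I_i$. Almost everywhere it has rank $d_i$, and $\norm{\Pi_{I_i,P}(\omega)} \lesssim 1$ and $d_H(F_P(\omega),F_Q(\omega)) \lesssim \epsilon^\theta$.
    \item If $Q$ is Saks equicontinuous then $\max_i\esssup_\omega\tnorm{\Pi_{I_i,P}(\omega)-p_i(\omega)} \to 0$ as $\epsilon \to 0$. If $Q$ is weakly bounded then this quantity is $\lesssim \epsilon^\theta$.
  \end{enumerate}
\end{theorem}

\begin{remark}
  Theorem \ref{thm:oseledets} implies Theorem A, and contains the main result of \cite[Section 4]{Cr}.
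  There one assumes $r<e^{\mu_Q}$, and hyperbolicity is spelled out with the rates $s_i = e^{\lambda_{i+1}+\eta}$ and $t_i = e^{\lambda_i-\eta}$, where $0 \le 2\eta<\min_i(\lambda_i-\lambda_{i+1})$. These rates satisfy $r<s_i<t_i$.\footnote{One cannot allow arbitrary rates. Let $X = \C \oplus \ell^1$ with $\wnorm{(x,y)} = |x| + \sum_j|y_j|/j$, and let $q_{\sigma^n\omega}$ be i.i.d.\ and uniform on $\{1/4,4\}$. The cocycle $Q_\omega(x,y) = (q_\omega x,0)$ has $\lambda_1 = 0$ and a $(0,1/4,1)$-hyperbolic splitting. It is within $1/j$ of $P_\omega(x,y) = (q_\omega x,(x+y_j/2)e_j)$, and both obey \eqref{eq:ly} with $C=2$, $r=1/2$, $R=4$. The top projection of $P$ is $(x,y) \mapsto (x,u(\omega)xe_j)$, where $u(\omega) = \sum_{n \ge 1}2^{1-n}(q_{\sigma^{-1}\omega}\cdots q_{\sigma^{-n}\omega})^{-1}$ is not essentially bounded.}
  The interval $I_1$ in \cite{Cr} may extend further to the right. By (1), this does not change the exponents it contains.
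\end{remark}

In Section \ref{sec:reduction} we conjugate each block of $P$ to a matrix cocycle close to the corresponding block of $Q$. In Section \ref{sec:exponents} we apply Theorem \ref{thm:met} to these matrices.

\subsection{Reduction to matrix cocycles}\label{sec:reduction}

After discarding an invariant null set, the assumptions on $Q$ hold at every $\omega$.
After replacing $P$ by $Q$ on an invariant null set, which keeps $P$ in $\LY$, we have $\epsilon = \sup_\omega\tnorm{P_\omega-Q_\omega}$.
We use the lifts of $P$ and $Q$ to the space $Y$ of all bounded sections.

Put $\rho_0 = 2C(r+R)$, and $\rho_i = (s_i+t_i)/2$ for $1 \le i \le k$.
The inclusions $E_i \subseteq U_i$ and $E_{i+1} \subseteq V_i$ give $t_i \le e^{\lambda_i}$ and, for $i<k$, $e^{\lambda_{i+1}} \le s_i$. Hence
\begin{equation*}
  \rho_0 > R > \rho_1 > \dots > \rho_k > r \qquad\text{and}\qquad \log\rho_k<\lambda_k .
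\end{equation*}
Set $\theta = \theta(\rho_k)$, the smallest of the numbers $\theta(\rho_i)$.

Let $\Pi_i$ and $\Pi_i'$ be the Riesz projections of $Q$ and $P$ for $\{\rho_i<|z|<\rho_0\}$, with $\Pi_0 = \Pi_0' = 0$.
By Section \ref{sec:lift} they are fibrewise: $\Pi_i$ projects onto $U_i$ along $V_i$, and $\Pi_i'$ is its perturbation from Theorem \ref{thm:splitting}.
It follows that $p_i = \Pi_i-\Pi_{i-1}$ and $p_i' = \Pi_i'-\Pi_{i-1}'$ are the Riesz projections of $Q$ and $P$ for $\{\rho_i<|z|<\rho_{i-1}\}$.
These annuli are disjoint, so we have a $P$-equivariant decomposition
\begin{equation}\label{eq:blocks}
  X = p_1'(\omega)X \oplus \dots \oplus p_k'(\omega)X \oplus F_P(\omega), \qquad F_P(\omega) := \ker\Pi_k'(\omega).
\end{equation}
Proposition \ref{prop:projections}, applied to the $i$th annulus, gives an isomorphism $J_i : p_i'Y \to p_iY$. Both $J_i$ and its inverse \eqref{eq:Jinv} act fibrewise, so each $J_i(\omega) : p_i'(\omega)X \to E_i(\omega)$ is an isomorphism.
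The next two lemmas are proved in Appendix \ref{app:proofs}.

\begin{lemma}\label{lemma:frame}
  There are isomorphisms $\Phi_i(\omega) : \C^{d_i} \to E_i(\omega)$, uniformly bounded and with uniformly bounded inverses, such that $\Phi_i$ and $\Phi_i^{-1}p_i$ are strongly measurable.
\end{lemma}

\begin{lemma}\label{lemma:measurable}
  For small $\epsilon$ the families $\Pi_i'$, $p_i'$ and $J_i^{-1}p_i$ are strongly measurable.
\end{lemma}

Put $\Psi_i(\omega) = J_i(\omega)^{-1}\Phi_i(\omega) : \C^{d_i} \to p_i'(\omega)X$.
Then $\norm{\Psi_i(\omega)^{\pm1}} \lesssim 1$, and both $\Psi_i$ and $\Psi_i^{-1}p_i' = \Phi_i^{-1}p_ip_i'$ are strongly measurable.
In these frames the $i$th blocks of $Q$ and $P$ are the measurable matrix cocycles
\begin{equation*}
  A_{i,\omega} = \Phi_i(\sigma\omega)^{-1}Q_\omega\Phi_i(\omega), \qquad B_{i,\omega} = \Psi_i(\sigma\omega)^{-1}P_\omega\Psi_i(\omega),
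\end{equation*}
and Proposition \ref{prop:projections}(2) says that
\begin{equation}\label{eq:matrices}
  \sup_\omega\norm{B_{i,\omega}-A_{i,\omega}} \lesssim \epsilon^\theta .
\end{equation}
The cocycle $A_i$ does not depend on $P$. It is bounded, and so is its inverse, by (H2).
For small $\epsilon$, therefore, all the $A_{i,\omega}$ and $B_{i,\omega}$ lie in a fixed compact subset of $\GL_{d_i}(\C)$.

\subsection{Convergence of the exponents}\label{sec:exponents}

The remaining step is the familiar semicontinuity of the extreme exponents (see, for example, \cite[Chapter 9]{Viana}). It gives continuity here because $A_i$ has only one exponent.

\begin{proof}[The proof of Theorem \ref{thm:oseledets}]
  Every non-zero vector grows at the rate $\lambda_i$ under $A_i$, so $\Lambda^\pm(A_i) = \pm\lambda_i$.
  Given $\nu>0$, choose $n$ such that, for both signs,
  \begin{equation*}
    \frac1n\int\log\norm{(A^n_{i,\omega})^{\pm1}}\,d\mathbb{P} < \pm\lambda_i+\nu .
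  \end{equation*}
  By \eqref{eq:matrices} and uniform continuity on compact sets, $B_i$ satisfies the same two inequalities for small $\epsilon$.
  Since $\Lambda^\pm$ is an infimum over $n$, we get $\Lambda^\pm(B_i)<\pm\lambda_i+\nu$. In other words,
  \begin{equation}\label{eq:exponents}
    \text{for small $\epsilon$, all $d_i$ exponents of $B_i$ lie in } (\lambda_i-\nu,\lambda_i+\nu).
  \end{equation}

  Put $\mu_P = \log\rho_k$, and fix $c_0>0$ smaller than both $\lambda_k-\mu_P$ and $\frac12\min_i(\lambda_i-\lambda_{i+1})$.
  Take $\epsilon$ so small that \eqref{eq:exponents} holds with $\nu = c_0$ for every $i$.
  Apply Theorem \ref{thm:met} to each $B_i$, and carry its Oseledets spaces into $p_i'(\omega)X$ by $\Psi_i(\omega)$.
  This refines \eqref{eq:blocks} to an equivariant splitting, and does not change growth rates because $\Psi_i^{\pm1}$ is bounded.
  The new projections have the form $\Psi_i\pi\Psi_i^{-1}p_i'$, with $\pi$ an Oseledets projection of $B_i$, so they are strongly measurable. So is the projection $\Id-\Pi_k'$ onto $F_P$.

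  Theorem \ref{thm:splitting}(1) gives $\norm{P^n_\omega|_{F_P(\omega)}} \lesssim \rho_k^n$, so the growth rate on $F_P$ is at most $\mu_P$.
  This rate exists as a limit by Kingman's theorem, since $\norm{P^n_\omega|_{F_P(\omega)}}$ is comparable to the measurable, submultiplicative sequence $\norm{P^n_\omega(\Id-\Pi_k'(\omega))}$.

  The intervals $I_i$ are disjoint and lie above $\mu_P$. We have therefore constructed an Oseledets splitting of dimension $d$ that satisfies (1), and $\Pi_{I_i,P} = p_i' = \Pi_i'-\Pi_{i-1}'$.
  Statement (2) follows from \eqref{eq:exponents}. Statements (3) and (4) follow from parts (2) and (3) of Theorem \ref{thm:splitting}, applied to each of the splittings $U_i \oplus V_i$.
\end{proof}

\begin{remark}
  In \cite[Section 4]{Cr} it is conjectured that H\"older error bounds hold when $Q$ is weakly bounded.
  Theorem \ref{thm:oseledets} provides them for the projections and the slow spaces.
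  By \eqref{eq:matrices} and the determinant formula in Theorem \ref{thm:met}, the sum of the exponents of $P$ in $I_i$, counted with multiplicity, is $d_i\lambda_i + O(\epsilon^\theta)$. In particular, simple exponents also obey a H\"older bound.
  We claim no rate for the individual exponents that split from a multiple one.
\end{remark}

\appendix

\section{Proofs for Section \ref{sec:oseledets}}\label{app:proofs}

\begin{proof}[The proof of Lemma \ref{lemma:frame}]
  This is a standard selection argument; similar frames are used in \cite{GTQ,Cr}.
  Write $m = d_i$, give $\C^m$ the maximum norm, and fix countable dense sets $X_0 \subseteq X$ and $\Delta \subseteq \C^m$.
  By Auerbach's lemma, $E_i(\omega)$ has a basis of unit vectors $v_1,\dots,v_m$ whose coordinate functionals have norm one. Thus $\norm{c} \le \norm{\sum_jc_jv_j} \le m\norm{c}$ for $c \in \C^m$.
  Choosing $x_j \in X_0$ with $\norm{p_i(\omega)x_j-v_j}<1/(2m)$, we obtain
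  \begin{equation}\label{eq:frame}
    \tfrac12\norm{c} \le \Bigl\lVert\sum_{j=1}^m c_j\,p_i(\omega)x_j\Bigr\rVert \le 2m\norm{c} \qquad (c \in \C^m).
  \end{equation}
  For a fixed tuple $(x_j)$ the set of $\omega$ satisfying \eqref{eq:frame} is measurable, as it suffices to test $c \in \Delta$.
  Enumerate $X_0^m$, take at each $\omega$ the first tuple that satisfies \eqref{eq:frame}, and put $\Phi_i(\omega)c = \sum_jc_j\,p_i(\omega)x_j$.
  This family is strongly measurable and has the required bounds.
  For $x \in X$, let $c^{(n)}(\omega)$ be the first element $c$ in an enumeration of $\Delta$ with $\norm{\Phi_i(\omega)c-p_i(\omega)x}<1/n$.
  The functions $c^{(n)}$ are measurable, and by \eqref{eq:frame} they converge to $\Phi_i(\omega)^{-1}p_i(\omega)x$.
\end{proof}

\begin{proof}[The proof of Lemma \ref{lemma:measurable}]
  The bounded operators on $Y$ that send measurable sections to measurable sections form a norm-closed unital algebra $\mathfrak{A}$. It contains $P$, $Q$ and the $p_i$.
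  The matrices $A_{i,\omega}$ are measurable by Lemma \ref{lemma:frame}, and
  \begin{equation*}
    (Q^{-1}p_if)(\omega) = \Phi_i(\omega)A_{i,\omega}^{-1}\Phi_i(\sigma\omega)^{-1}p_i(\sigma\omega)f(\sigma\omega).
  \end{equation*}
  So $\mathfrak{A}$ contains $Q^{-1}p_i$, and hence $Q^{-n}\Pi_i = \sum_{j \le i}(Q^{-1}p_j)^n$ for $n \ge 1$.
  For $|z| = \rho_i$, $1 \le i \le k$, the series \eqref{eq:green} now shows that $G_Q(z) \in \mathfrak{A}$, and \eqref{eq:inverse} then shows that $G_P(z) \in \mathfrak{A}$.
  By \eqref{eq:riesz_slow} with $n=0$ we get $\Pi_i' \in \mathfrak{A}$. Thus $p_i' \in \mathfrak{A}$, and $J_i^{-1}p_i \in \mathfrak{A}$ by \eqref{eq:Jinv}.
  Applying these fibrewise operators to constant sections proves the lemma.
\end{proof}

\end{document}
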